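\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator\PSL{PSL}
\DeclareMathOperator\PSU{PSU}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\diag{diag}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\FF{\mathbb F}
\newcommand\cO{\mathcal O}
\newcommand\cR{\mathcal R}

\begin{document}

\title[Cosets of Sylow $p$-subgroups]
{Cosets of Sylow $p$-subgroups and a Conjecture of Marston Conder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20D20, 20D06; Secondary 14G15}

\begin{abstract}
We show that for every prime $p\ge5$ there are infinitely many finite simple
groups in which a Sylow $p$-subgroup has a coset all of whose elements have
order exactly $p$. For these primes this strengthens a result of Goldstein and
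Guralnick and answers a question of Zappa. It also disproves a conjecture of
Conder.
\end{abstract}

\maketitle

\section{Introduction}

Thompson \cite{T} settled a question of Paige in 1967 by finding a coset of a
Sylow $2$-subgroup of $\PSL_2(53)$ with no element of odd order. Motivated by a
question of Taylor on adequate groups, Goldstein and Guralnick \cite{GG}
treated the odd primes:

\begin{theorem}[Goldstein--Guralnick]\label{old}
Let $p$ be an odd prime, and let $q$ be a sufficiently large prime power such
that the $p$-part of $q-1$ is $p$. Then a dihedral subgroup of order $2p$ in
$\PSL_2(q)$, and hence a Sylow $p$-subgroup, has a coset in which the order of
every element is a multiple of $p$.
\end{theorem}

In 1962 Zappa had asked for more: can a nontrivial coset of a Sylow
$p$-subgroup $P$ consist entirely of $p$-elements? (See \cite{C,ZS} for the
history.) Conder \cite{C} found examples with $|P|=5$ in several simple groups,
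among them $\PSL_3(4)$, $\PSU_5(2)$ and $J_3$. He also showed that there are
none in $\PSL_2(q)$, and none with $|P|=2$, $3$, $4$ or $8$. Kundu and Mishra
\cite{KM} excluded some alternating groups, and Zhang and Shen \cite{ZS}
recently excluded all alternating and symmetric groups. To our knowledge no
example was known for any prime other than $5$. Conder conjectured that $|P|=5$
whenever a simple group has such a coset, and this is stated as an open
conjecture in the introduction of \cite{ZS}.

We prove that examples exist for all $p\ge5$.

\begin{theorem}\label{main}
Let $p\ge5$ be a prime and let $3(p-1)/2\le n\le 2p-3$. Let $q$ be a prime such
that:
\begin{enumerate}
\item $q$ is a primitive root modulo $p^2$;
\item $q\equiv1\pmod{p-1}$.
\end{enumerate}
Let $P$ be a Sylow $p$-subgroup of $G=\PSL_n(q)$, so that $|P|=p$. If $q$ is
sufficiently large, there is $g\in G$ such that every element of $gP$ has order
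exactly $p$.
\end{theorem}

Dirichlet's theorem provides infinitely many such $q$. Thus for $p\ge5$ the
Sylow cosets of elements of order divisible by $p$ in \cite{GG} can be replaced
by Sylow cosets of elements of order $p$. We make no claim about cosets of the
dihedral group.

From \cite{GG} we take the plan of producing a geometrically irreducible variety
of solutions and applying Lang--Weil \cite{LW}. The variety is quite different.
We look for an involution whose product with each reflection of a dihedral group
of order $2p$ has order $p$. With $d=(p-1)/2$, this leads to $pd$ equations in
$4d^2$ unknowns. They are easy to solve over a field containing the $p$th roots
of unity, but then the Sylow subgroup is too large. The work lies in solving them
over a field linearly disjoint from the $p^2$th cyclotomic field. Section~2
reduces this to finding a smooth point on a degenerate system, which is
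constructed in Sections 3--5 for $p\ge11$. The primes $5$ and $7$ are handled by
direct calculation in Section~6, and Theorem~\ref{main} is deduced in Section~7.

Together with Conder's exclusion of $|P|=2$ and $|P|=3$, the theorem settles
Zappa's question for Sylow subgroups of prime order.

\begin{corollary}
Let $p$ be a prime. There is a finite group with a Sylow $p$-subgroup of order
$p$ having a nontrivial coset of $p$-elements if and only if $p\ge5$. In that
case there are infinitely many simple such groups. In particular, Conder's
conjecture is false.
\end{corollary}

The question remains open for larger Sylow subgroups when $p=2$ or $3$.

\section{Gram Matrices}

Throughout, $p=2d+1\ge5$, and $\theta$ is a primitive $p$th root of unity. For a
field $F$ of characteristic not dividing $2p$, put $K=F[T]/(\Phi_p(T))$, where
$\Phi_p(T)=1+T+\dots+T^{p-1}$. Let $\zeta$ be the image of $T$, and let
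$v\mapsto\bar v$ be the involution of $K$ inverting $\zeta$.

We write $v=\sum_{j\in\ZZ/p}v_j\zeta^j$ as $(v_0,\dots,v_{p-1})$; the entries are
determined up to adding a common constant. For $m\not\equiv0\pmod p$, let $v(m)$
be the value of $v$ at $\zeta=\theta^m$. Put
\[
v[i]=v_i-\frac1p\sum_jv_j=\frac1p\sum_{m\ne0}v(m)\theta^{-im}.
\]
The form $\langle y,x\rangle=(y\bar x)[0]$ is symmetric and nondegenerate. For
$i\in\ZZ/p$ define $a_ix=\zeta^i\bar x$ and
\begin{equation}\label{form}
g_i(y,x)=\langle y,x-a_ix\rangle=(y\bar x)[0]-(yx)[i]=\pi_i(y)\cdot\pi_i(x).
\end{equation}
Here $\pi_i(v)\in F^d$ has entries $v_j-v_{i-j}$, one for each pair $\{j,i-j\}$
of distinct residues. Thus $g_i$ is symmetric, and its radical
$R_i=\{x: x=\zeta^i\bar x\}$ has dimension $d$. Given
$x_1,\dots,x_d,y_1,\dots,y_d\in K$, let $G^{(i)}$ be the $d\times d$ matrix with
entries $g_i(y_a,x_b)$.

Let $\omega$ be a primitive $(p-1)$st root of unity and let $E=\QQ(\omega)$. Call
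a field $F\supseteq E$ \emph{admissible} if $E$ is algebraically closed in $F$.
In that case $K$ is a field. Admissibility is inherited by fields of Laurent
series and by function fields of geometrically irreducible varieties. Put
\[
f(T)=\prod_{m=1}^d(T-2-\theta^m-\theta^{-m})\in\ZZ[T].
\]

\begin{theorem}\label{gram}
Over some admissible field there are $x_1,\dots,x_d,y_1,\dots,y_d\in K$ such that
each of the $p$ matrices $G^{(i)}$ has characteristic polynomial $f$.
\end{theorem}

The proof occupies Sections 2--6. For $2\le k\le d$, let $D^{(i)}_k$ be the
leading principal $k\times k$ minor of $G^{(i)}$, and let
$D^{(i)}_1=G^{(i)}_{21}-G^{(i)}_{12}$. These are polynomial functions on
$K^{2d}$.

\begin{lemma}\label{hensel}
Suppose that, over an admissible field $F$, there is a point at which the $pd$
functions $D^{(i)}_k$ vanish and have linearly independent differentials. Then
Theorem~\ref{gram} holds over $F((\epsilon))$.
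\end{lemma}

\begin{proof}
Let $A=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\oplus
\diag(\epsilon,\epsilon^2,\dots,\epsilon^{d-2})$ and $n_k=(k-1)(k-2)/2$. The sum
of the principal $k\times k$ minors of $AG^{(i)}$ is
$\epsilon^{n_k}(D^{(i)}_k+O(\epsilon))$. Since $kd>n_k$, the condition that every
$\epsilon^{-d}AG^{(i)}$ have characteristic polynomial $f$ is a polynomial system
over $F[[\epsilon]]$ whose reduction is $D^{(i)}_k=0$. It has a solution by
Hensel's lemma. Now replace $y_a$ by $\epsilon^{-d}\sum_bA_{ab}y_b$.
\end{proof}

\section{An Irreducible Variety}

In Sections 3--5 we assume $d\ge5$. In this section we solve the equations
$D_1^{(i)}=D_2^{(i)}=0$, which involve only $x_1,x_2,y_1,y_2$.

Let $\cO=E[[\beta_2,\dots,\beta_{p-1}]]$. By \emph{the origin} we mean the point
where all these variables vanish. Put $\alpha_0=\beta_0=1$ and $\beta_1=0$. We
write $\alpha=\sum\alpha_i\zeta^i$, and similarly $\beta$ and $\gamma$.

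\begin{lemma}\label{series}
There are $\alpha_1,\dots,\alpha_{p-1},\gamma_0,\dots,\gamma_{p-1}\in\cO$ with
\begin{equation}\label{rankone}
\alpha_i\gamma_i=\beta_i^2\quad(i\in\ZZ/p),\qquad \alpha\gamma=\beta^2,
\end{equation}
whose values at the origin are
\[
\alpha_1=-\omega,\qquad\alpha_i=0\quad(i\ge2),\qquad
\gamma_i=\frac{\omega^i-\omega}{1-\omega}.
\]
The Jacobian of the $2p-1$ scalar equations \eqref{rankone} with respect to these
unknowns is invertible. For $2\le j\le p-2$, the derivative of $w=\beta/\alpha$
at the origin in the direction $\delta\beta=\zeta^j-\omega\zeta^{j+1}$ is
$\zeta^j$.
\end{lemma}

\begin{proof}
The stated values satisfy \eqref{rankone}, with $\alpha=1-\omega\zeta$,
$\beta=1$ and $\gamma=1/\alpha$. Moreover $\gamma_0=1$, $\gamma_1=0$, and
$\gamma_i\ne0$ for $2\le i\le p-1$. Linearizing the first $p$ equations at the
origin gives $\delta\gamma_0=\delta\gamma_1=0$ and $\delta\alpha=\kappa\zeta$ for
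a scalar $\kappa$. The last equation then gives
\[
\delta\gamma=2\,\delta\beta/\alpha-\kappa\zeta/\alpha^2,
\]
and the remaining condition on $\kappa$ is $(\delta\gamma)[0]=(\delta\gamma)[1]$.

For a variable $s$, the element $v=(1-s\zeta)^{-1}$ satisfies
$v[0]-v[1]=1/\Phi_p(s)$. Since $\omega$ is a simple root of
$\Phi_p(s)-1=s(s^{p-1}-1)/(s-1)$, differentiating at $s=\omega$ shows that
$(\zeta/\alpha^2)[0]\ne(\zeta/\alpha^2)[1]$. Hence $\kappa$ is uniquely
determined, the Jacobian is invertible, and the formal implicit function theorem
applies. If $\delta\beta=\alpha\zeta^j$ with $2\le j\le p-2$, then $\kappa=0$,
and so $\delta w=\zeta^j$.
\end{proof}

Each matrix
$B_i=\left(\begin{smallmatrix}\alpha_i&\beta_i\\\beta_i&\gamma_i\end{smallmatrix}\right)$
has rank one. If we identify a column $(r,s)$ with $r+sw$, its kernel is spanned
by $w_i$, where
\begin{equation}\label{directions}
w_0=1-w,\qquad w_1=w,\qquad w_i=1-(\beta_i/\gamma_i)w\quad(2\le i\le p-1).
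\end{equation}

Embed $\cO$ in the admissible field $F_0=E(t_2,\dots,t_{p-1})((\tau))$ by
$\beta_j=\tau t_j$. Let $\cR$ be the $F_0$-variety of elements $\rho\in K$
satisfying
\begin{equation}\label{R}
\rho\bar\rho=1,\qquad
\begin{pmatrix}
(\rho\alpha)[0]&(\rho\alpha\bar w)[0]\\
(\rho\alpha w)[0]&(\rho\alpha w\bar w)[0]
\end{pmatrix}=-\frac1p\sum_iB_i.
\end{equation}
These are $d$ quadratic and $4$ linear equations.

\begin{theorem}\label{irred}
The variety $\cR$ is geometrically irreducible, and the $d+4$ equations
\eqref{R} have independent differentials at its generic point. Over an algebraic
closure of $F_0$ there is a curve in $\cR$ with a branch along which
$\rho(m)\to\infty$ for all $1\le m\le d$.
\end{theorem}

\begin{proof}
We use the standard device of degenerating to a connected union of linear
spaces. The linear equations prescribe $(\rho\phi/\bar\alpha)[0]$ for
$\phi=\alpha\bar\alpha$, $\alpha\bar\beta$, $\beta\bar\alpha$ and
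$\beta\bar\beta$. At the origin the last three of these span
$\langle1,\zeta,\zeta^{-1}\rangle$. Replace the first by
\[
\psi=\omega^2\beta\bar\beta-(\beta-\alpha)(\bar\beta-\bar\alpha).
\]
At the origin $\psi=0$, whereas the corresponding right-hand side is
\[
-\frac1p\sum_i\bigl((\omega^2-1)\gamma_i+2\beta_i-\alpha_i\bigr)
=-\omega(1+\omega)\ne0.
\]
Write $\psi=\tau\psi_1+O(\tau^2)$. As $\delta\alpha$ is always a multiple of
$\zeta$, the coefficient of $t_j$ in $\psi_1$ is a constant plus
\[
\omega^2(\zeta^j+\zeta^{-j})-\omega(\zeta^{j-1}+\zeta^{1-j}).
\]
These coefficients, together with $1$ and $\zeta+\zeta^{-1}$, span $R_0$.

Put $\rho=\sigma/(\tau z)$, and regard $(\sigma:z)$ as homogeneous coordinates on
$\mathbb P^{2d}$. Multiply the quadratic equations by $\tau^2z^2$, the equation
for $\psi$ by $z$, and the other three by $\tau z$. We obtain a projective scheme
over $E(t_2,\dots,t_{p-1})[[\tau]]$ with quadratic equations
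$\sigma(m)\sigma(-m)=\tau^2z^2$. Its generic fibre contains $\cR$ as the open set
$z\ne0$. At $\tau=0$ its linear equations become
\begin{equation}\label{special}
(\sigma/\bar\alpha)[i]=0\quad(i=0,\pm1),\qquad
(\sigma\psi_1/\bar\alpha)[0]=-\omega(1+\omega)z.
\end{equation}

Let $S$ be a set of nonzero residues containing exactly one of each pair $\pm m$,
and consider the columns of \eqref{special} belonging to the $\sigma(m)$ with
$m\in S$. Any three columns of the first three equations are independent, by
Vandermonde. Any four columns of all four equations are independent, because
$v\mapsto(v(m))_{m\in S}$ is an isomorphism on $R_0$ and the $t_j$ are
indeterminates. Hence the geometric special fibre is the union of $2^d$ linear
spaces $P_S$ of dimension $d-4$, where $\sigma(-m)=0$ on $P_S$ for $m\in S$. It
also follows that each subset of $S$ of size at least $4$ is the support of
$\sigma$ at some point of $P_S$ with $z\ne0$.

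Extend the base to a complete discrete valuation ring with algebraically closed
residue field, so that all components of the generic fibre are geometrically
irreducible. Each component has dimension at least $d-4$, so its closure contains
some $P_S$. Let $S'$ be obtained from $S$ by changing $m$ to $-m$. Since
$d-1\ge4$, there is a point of $P_S\cap P_{S'}$ with $z\ne0$ and with support
$S\setminus\{m\}$. Near this point we can eliminate the $\sigma(-m')$ for
$m'\in S\setminus\{m\}$, and also four of the $\sigma(m')$. What remains, with
$z=1$, is the single equation $\sigma(m)\sigma(-m)=\tau^2$. So the completed
local ring is a domain in which $\tau\ne0$. Therefore the closure of exactly one
component passes through this point, and it contains both $P_S$ and $P_{S'}$.
Any two sets $S$ are joined by a sequence of such changes, so the generic fibre
is geometrically irreducible.

At a point of $P_S$ with $z\ne0$ and support $S$, the $d+4$ equations have
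independent differentials. The same is therefore true at the generic point of
$\cR$.

Finally, take $S=\{1,\dots,d\}$. Any four of the corresponding columns remain
independent over $F_0$, and $d\ge5$. So the generic fibre has a point with $z=0$
and with support $S$. This point lies in the closure of $\cR$, which gives the
required branch.
\end{proof}

Let $F$ be the function field of $\cR$, an admissible field, and let $\rho$ be
the generic point. By Hilbert's Theorem 90, $\rho=\bar x/x$ for some $x\in K^*$.
Put
\[
y=-\alpha/x,\qquad x_1=x,\quad x_2=xw,\qquad y_1=y,\quad y_2=yw.
\]

\begin{lemma}\label{base}
The upper left $2\times2$ block of $G^{(i)}$ is $B_i$. The $2p$ functions
$D_1^{(i)},D_2^{(i)}$ vanish and have independent differentials at this point.
\end{lemma}

\begin{proof}
For arbitrary $x_1,x_2,y_1,y_2$, let $C=((y_a\bar x_b)[0])\in M_2(F)$ and
$H=(y_ax_b)\in M_2(K)$. By \eqref{form} the block in question is $C-H[i]$. The
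map $(C,H)\mapsto(C-H[i])_i$ is a linear isomorphism onto $M_2(F)^p$. At our
point $H=-\sum B_i\zeta^i$, and $C=\frac1p\sum B_i$ by \eqref{R}. This proves
the first statement, and hence the vanishing.

The map $(x_1,x_2,y_1,y_2)\mapsto(C,H)$ is a submersion at our point into the
variety $\det H=0$. Indeed, the map to the nonzero singular matrices $H$ is a
submersion. The substitution $x_b\mapsto rx_b$, $y_a\mapsto y_a/r$ fixes $H$ and
multiplies $\rho$ by $\bar r/r$, so by Theorem~\ref{irred} it moves $C$ in every
direction.

It therefore suffices to show that the $D_1^{(i)}$, the $D_2^{(i)}$ and the $2d$
coordinates of $\det H$ have independent differentials on $M_2(F)^p$. The
$D_1^{(i)}$ cut out the tuples of symmetric matrices. On these the other
equations are \eqref{rankone}, and Lemma~\ref{series} applies.
\end{proof}

\section{General Position}

Let $X_k$ and $Y_k$ denote the spans of $x_1,\dots,x_k$ and $y_1,\dots,y_k$,
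once these vectors have been chosen. Define linear forms on $K$ by
\[
\eta_i=g_i(yw_i,\,\cdot\,),\qquad \xi_i=g_i(\,\cdot\,,xw_i).
\]
Both vanish on $R_i$. By Lemma~\ref{base}, $\eta_i$ vanishes on $X_2$ and $\xi_i$
vanishes on $Y_2$. Put
\[
J=\{3,\dots,d+2\},\qquad I=\{2\}\cup\{d+3,\dots,2d\}.
\]
Thus $|J|=d$, $|I|=d-1$, and $\ZZ/p$ is the disjoint union of $I$, $J$ and
$\{0,1\}$. Finally, put
\[
X^*=\bigcap_{i\in I}\ker\eta_i,\qquad Y=\bigcap_{j\in J}\ker\xi_j,\qquad
Z_s=X^*\cap R_s.
\]

\begin{lemma}\label{general}
The following hold.
\begin{enumerate}
\item Let $s\in\ZZ/p$ and $S\subseteq I\cup J$ with $|S\cup\{s\}|>d$. The
$\eta_i$, $i\in S$, have no common nonzero zero in $R_s$, and neither do the
$\xi_i$, $i\in S$. Also $Y_2\cap R_s=0$.
\item The sums $X_2+Z_0+Z_1+Z_j$ for $j\in J$, and $X_2+Z_0+Z_i$ for $i\in I$,
are direct.
\item $Z_0\cap\ker\eta_1=0$.
\item For $s\in I\cup\{0\}$, the forms $\xi_i$ with $i\in J\cup\{1,s\}$ are
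independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend scalars to contain $\theta$. Let
\[
V^+=\{v: v(-1)=\dots=v(-d)=0\},\qquad V^-=\overline{V^+}.
\]
For $v\in V^\pm$, the value $v[i]$ is a polynomial in $\theta^{\mp i}$ of degree
at most $d$ without constant term. This gives the first of the following two
facts, and a Vandermonde determinant gives the second.
\begin{enumerate}
\item[(A)] If $v\in V^\pm$ and $v[\,\cdot\,]$ is constant on $d+1$ residues, or
zero on $d$ residues, then $v=0$.
\item[(B)] If $\sum_{i\in S}e_i\zeta^i\in V^\pm$, where $|S|\le d+1$ and
$\sum e_i=0$, then all $e_i=0$.
\end{enumerate}
Also $\langle\alpha,\beta\rangle\cap V^\pm=0$, since this holds at the origin,
where $\langle\alpha,\beta\rangle=\langle1,\zeta\rangle$.

Each assertion says that a certain homogeneous linear system, depending on
$\rho$, has only the zero solution. If there were a nonzero solution at the
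generic point of $\cR$, there would be one for the limit system along the branch
in Theorem~\ref{irred}. The limit system has coefficients in $\cO[\theta]$, and
it would still have a nonzero solution after we set any of the $\beta_j$ equal to
$0$. We show that this is impossible in each case.

To find the limits, put $v=yx'$ for $x'\in K$. Then $x'\in R_s$ if and only if
$v=\zeta^s(\alpha/\bar\alpha)\rho\bar v$, and this condition tends to $v\in V^+$.
For $x'\in R_s$, equation \eqref{form} gives
\begin{equation}\label{eta}
\eta_i(x')=(w_iv)[s]-(w_iv)[i].
\end{equation}
Similarly, for $v=xy'$, the condition $y'\in R_s$ tends to $v\in V^-$, and
$\xi_i(y')$ is given by the same formula. In these coordinates both $X_2$ and
$Y_2$ become $\langle\alpha,\beta\rangle$.

\smallskip
(1) At the origin $w_i=1$ for $i\in I\cup J$. So \eqref{eta} makes
$v[\,\cdot\,]$ constant on $S\cup\{s\}$, and $v=0$ by (A). The last statement
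follows from $\langle\alpha,\beta\rangle\cap V^-=0$.

\smallskip
(2) Let $S=\{0,1,j\}$ or $S=\{0,i\}$. In the limit, the component in $X_2$ of a
relation lies in $\langle\alpha,\beta\rangle\cap V^+=0$. So there are
$v_s\in V^+$ for $s\in S$, not all zero, with
\begin{equation}\label{relation}
\sum_sv_s=0,\qquad (w_rv_s)[s]=(w_rv_s)[r]\quad(r\in I,\ s\in S).
\end{equation}
Put $u=\sum_s\zeta^{-s}v_s\in V^+$. Summing over $s$ gives $(w_ru)[0]=0$ for all
$r\in I$. The $w_r$ with $r\in I$ span $\langle1,w\rangle$, so
\begin{equation}\label{extra}
u[0]=0,\qquad(uw)[0]=0.
\end{equation}

Adjoin \eqref{extra} to the system, and then set $\beta_r=0$ for $r\in I$. Now
\eqref{relation} has coefficients in $\QQ(\theta)$. Put
$Q(T)=\prod_{r\in I}(T-\theta^{-r})$. For $s\notin I$, the solutions of the
equations involving $v_s$ alone form the line given by
\[
v_s[m]=e_s\,Q(\theta^{-m})(\theta^{-m}-\theta^{-s})+\text{constant}.
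\]
If $S=\{0,i\}$, then $v_i=-v_0$ and $u=(1-\zeta^{-i})v_0\ne0$. If $S=\{0,1,j\}$,
then $\sum e_s=\sum e_s\theta^{-s}=0$, and the coefficient of $\theta^{-md}$ in
$u[m]$ is $\sum e_s\theta^{-sd}$. This is nonzero by Chebotarev's theorem that
all minors of the $p\times p$ matrix $(\theta^{ab})$ are nonzero \cite{SL}. In
both cases \eqref{relation} has a one-dimensional space of solutions, so we may
scale $u$ to be a nonzero vector with entries in $\QQ(\theta)$.

Thus $(uw)[0]=0$ is an identity in the variables $\beta_r$, $r\in J$.
Differentiating it by means of Lemma~\ref{series} gives
$u[-r]=(u\zeta^r)[0]=0$ for $3\le r\le d+1$. Together with $u[0]=0$, this
contradicts (A).

\smallskip
(3) Pass to the limit and set $\beta_r=0$ for $r\in I$. Then $v[\,\cdot\,]$ is
constant on $I\cup\{0\}$, and as above we may take $v\ne0$ to have entries in
$\QQ(\theta)$. By \eqref{eta}, the further condition is $(uw)[0]=0$, where
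$u=(1-\zeta^{-1})v$. Differentiating gives $v[-r]=v[1-r]$ for $3\le r\le d+1$.
So $v[\,\cdot\,]$ is constant on $\{d,\dots,2d-1\}$ and on
$\{d+3,\dots,2d+1\}$. These sets overlap, and we contradict (A).

\smallskip
(4) A relation $\sum e_i\xi_i=0$ means that
$\sum e_i(xw_i-\zeta^i\bar x\bar w_i)=0$. Equivalently $v=\rho\bar u$, where
$u=\sum e_iw_i$ and $v=\sum e_i\zeta^{-i}w_i$. In the limit both $u$ and $v$ lie
in $V^+$. Since $\alpha u\in\langle\alpha,\beta\rangle$, the limit system is
\[
\sum e_iw_i=0,\qquad\sum e_i\zeta^{-i}w_i\in V^+.
\]

Suppose that $s\in I$. At the origin the first equation gives $e_1=0$ and
$\sum e_i=0$. Then all $e_i$ vanish by (B).

Suppose that $s=0$, and set $\beta_j=0$ for $j\in J$. By \eqref{directions}, the
first equation gives $e_1=e_0=-\sum_{j\in J}e_j$. If $e_0=0$ we apply (B) again,
so assume that $e_0=1$. The second equation then gives
\[
(\zeta^{-1}-1)w+1-\zeta^{-3}\in\Lambda:=
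V^++\langle\zeta^{-j}-\zeta^{-3}:j\in J\rangle.
\]
The space $\Lambda$ is defined over $\QQ(\theta)$. Since $p-2$ and $p-1$ lie in
$I$, we may differentiate in the direction
$\delta\beta=\zeta^{p-2}-\omega\zeta^{p-1}$. We find that
$\zeta^{-3}-\zeta^{-2}\in\Lambda$. This contradicts (B) for the $d+1$ exponents
$-j$, $j\in J\cup\{2\}$.
\end{proof}

\section{Flags}

We now choose the remaining vectors. Counting equations gives lower bounds for
the following dimensions, and Lemma~\ref{general}(1) shows that they are
attained:
\begin{align*}
\dim Z_s&=1\quad(s\notin I),&\dim Z_i&=2\quad(i\in I),&\dim X^*&=d+1,\\
\dim(Y\cap R_s)&=0\quad(s\notin J),&\dim(Y\cap R_j)&=1\quad(j\in J),&\dim Y&=d.
\end{align*}
Let $x_3$ span $Z_0$. By Lemma~\ref{general}(1) and (3),
\begin{equation}\label{etax}
\eta_s(x_3)\ne0\qquad(s\in J\cup\{1\}).
\end{equation}

\begin{lemma}\label{third}
There is $y_3\in Y\setminus Y_2$ such that $X=X^*\cap\ker g_1(y_3,\,\cdot\,)$
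has dimension $d$, contains $X_3$, and has the following properties.
\begin{enumerate}
\item Each $g_i$ has rank $d-1$ on $Y\times X$.
\item Each $g_i$ has rank $2$ on $Y_3\times X_3$. It already has rank $2$ on
$Y_3\times X_2$ if $i\in I\cup\{0\}$, and on $Y_2\times X_3$ if
$i\in J\cup\{1\}$.
\item For $i\in I\cup\{1\}$, the kernel $L_i$ of the pairing in \textup{(1)} in
$Y$ lies in $Y_3$, and its kernel in $X$ does not lie in $X_3$.
\item For $i\in J\cup\{0\}$, its kernel $L_i$ in $X$ lies in $X_3$, and its
kernel in $Y$ does not lie in $Y_3$.
\end{enumerate}
Here $L_i=\langle yw_i\rangle$ for $i\in I$, $L_j=\langle xw_j\rangle$ for
$j\in J$, $L_1=\langle y_3\rangle$ and $L_0=\langle x_3\rangle$.
\end{lemma}

\begin{proof}
The form $g_1$ identifies $Y$ with the dual of $K/R_1\cong X^*/Z_1$. So
$Y'=\{v\in Y:g_1(v,X_3)=0\}$ is identified with the space of linear forms on
$X^*$ vanishing on $X_3\oplus Z_1$, and $\dim Y'=d-3\ge2$. By \eqref{etax},
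$Y'\cap Y_2=0$. Comparing dimensions by Lemma~\ref{general}(4), we get
$Y'\oplus Y_2=Y\cap\ker\xi_1$.

Each of the following conditions on $y_3\in Y'$ holds outside a proper subspace.
\begin{itemize}
\item $\xi_s(y_3)\ne0$, for $s\in I\cup\{0\}$. Indeed, $\xi_s$ vanishes on $Y_2$
but not on $Y\cap\ker\xi_1$, by Lemma~\ref{general}(4).
\item $y_3\notin Y_2+(Y\cap R_j)$, for $j\in J$. This holds because
$\dim Y'\ge2$.
\item $Z_s\not\subseteq X$, for $s\in I\cup J$. Indeed,
$Z_s\not\subseteq X_3+Z_1$ by Lemma~\ref{general}(2).
\item $\eta_0(X)\ne0$. Indeed, $\eta_0\ne0$ because $Y_2\cap R_0=0$, and
$X^*+R_0=K$. So $\eta_0$ is nonzero on $X^*$, and $y_3$ need only avoid a line.
\end{itemize}
Choose $y_3$ satisfying all of them. For $i\notin J$ we then have $Y\cap R_i=0$
and $\dim(X\cap R_i)=1$. For $j\in J$ we have $X\cap R_j=0$ and
$\dim(Y\cap R_j)=1$. This proves (1).

The lines listed in the statement lie in the indicated kernels, so they are
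those kernels. Part (2) now follows from the first condition and \eqref{etax},
since $B_i$ has rank one.

It remains to consider the opposite kernels. For $i\in I\cup\{1\}$ the kernel in
$X$ lies in $Z_i$, and $Z_i\cap X_3=0$. For $j\in J$ the kernel in $Y$ is
$Y\cap R_j$, which is not in $Y_3$ by the second condition and
Lemma~\ref{general}(1). For $i=0$, a kernel lying in $Y_3$ would be spanned by
$yw_0$, by (2). The last condition excludes this.
\end{proof}

Extend $x_1,x_2,x_3$ to a basis $x_1,\dots,x_d$ of $X$, and $y_1,y_2,y_3$ to a
basis $y_1,\dots,y_d$ of $Y$, in such a way that for $4\le k\le d$,
\begin{equation}\label{minors}
g_i\text{ is nondegenerate on }
\begin{cases}
(Y_k/L_i)\times X_{k-1}&\text{if }i\in I\cup\{1\},\\
Y_{k-1}\times(X_k/L_i)&\text{if }i\in J\cup\{0\}.
\end{cases}
\end{equation}
These are open conditions, so it is enough to satisfy them for one $i$ at a
time. If $i\in I\cup\{1\}$, then $X_3$ injects into the dual of $Y/L_i$, and
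$g_i$ has rank $2$ on $(Y_3/L_i)\times X_3$. So we can choose $y_4$ as required.
We then enlarge the nondegenerate block by one row and one column at a time
until its size is $d-1$. The other case is symmetric. By Lemma~\ref{third}(2),
condition \eqref{minors} also holds for $k=3$ when $i\in I\cup J$.

\begin{proof}[Proof of Theorem~\ref{gram} for $p\ge11$]
We verify the hypothesis of Lemma~\ref{hensel}. The $D_k^{(i)}$ vanish for
$k\le2$ by Lemma~\ref{base}, and for $k\ge3$ because $L_i$ lies in $X_3$ or
$Y_3$.

Let $k\ge3$ and vary only $x_k$ and $y_k$. Expanding along the zero row or column
given by $L_i$, we find that the differential of $D_k^{(i)}$ is a nonzero
multiple of
\[
\begin{array}{ll}
\eta_i(\delta x_k)&\text{if }i\in I,\\
\xi_i(\delta y_k)&\text{if }i\in J,\\
g_1(y_3,\delta x_k)&\text{if }i=1\text{ and }k\ge4,\\
\xi_1(\delta y_3)&\text{if }i=1\text{ and }k=3.
\end{array}
\]
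The factors are nonzero by \eqref{minors} and Lemma~\ref{third}(2).

Since $x_3\in R_0$, the function $D_k^{(0)}$ with $k\ge3$ remains zero as long as
$x_3$ is fixed. Its differential is $g_0(y^{(k)},\delta x_3)$, where
$y^{(k)}\in Y_k$ is formed from the cofactors of the third column. Here
$y^{(3)}\ne0$ by Lemma~\ref{third}(2), and $y^{(k)}\notin Y_{k-1}$ for $k\ge4$ by
\eqref{minors}. As $Y\cap R_0=0$, these $d-2$ differentials are independent. They
vanish when $\delta x_3\in R_0$.

Suppose that $\sum c_{k,i}\,dD_k^{(i)}=0$. The $\eta_i$ with $i\in I$, together
with $g_1(y_3,\,\cdot\,)$, are independent because $\dim X=d$. The $\xi_j$ with
$j\in J\cup\{1\}$ are independent by Lemma~\ref{general}(4). Varying $(x_k,y_k)$
for $k=d,d-1,\dots,4$ in turn therefore gives $c_{k,i}=0$ for $k\ge4$ and
$i\ne0$. Varying $y_3$ gives $c_{3,j}=0$ for $j\in J\cup\{1\}$. The $\eta_i$ with
$i\in I$ are independent on $R_0$, since $\dim Z_0=1$. So varying $x_3$ within
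$R_0$ gives $c_{3,i}=0$ for $i\in I$, and then varying $x_3$ freely gives
$c_{k,0}=0$ for $k\ge3$. The remaining coefficients vanish by Lemma~\ref{base}.
\end{proof}

\section{Small Primes}

In this section we work over $E((\tau))$ and compute with \eqref{form}. Note that
$D_d^{(i)}$ is the product of $\det(\pi_ix_1,\dots,\pi_ix_d)$ and
$\det(\pi_iy_1,\dots,\pi_iy_d)$. Also
\begin{equation}\label{trace}
D_1^{(i)}=(y_2\bar x_1-y_1\bar x_2)[0]-(y_2x_1-y_1x_2)[i],
\end{equation}
which is independent of $i$ when $y_2x_1=y_1x_2$.

\begin{proof}[Proof of Theorem~\ref{gram} for $p=5$]
Here $f=T^2-3T+1$. It suffices to solve $D_1^{(i)}=3\tau$ and $D_2^{(i)}=\tau^2$,
since we may then replace $(y_1,y_2)$ by $\tau^{-1}(y_2,-y_1)$. Put
\begin{gather*}
x_1=1+\tau a\zeta^2,\qquad x_2=\zeta+\tau(b_2\zeta^2+b_3\zeta^3),\\
c=(0,1,0,1,1)+\tau(0,0,c_2,c_3,c_4),\qquad y_1=cx_1,\qquad y_2=cx_2.
\end{gather*}
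There are six equations in six unknowns. Divide the equation for $D_2^{(2)}$ by
$\tau^2$ and the others by $\tau$, and reduce modulo $\tau$. The equations for
$D_2^{(0)}$ and $D_2^{(1)}$ become $a=0$ and $a+b_2=0$. Modulo these, the
equations for $D_1$, $D_2^{(2)}$, $D_2^{(3)}$ and $D_2^{(4)}$ become
\[
c_4-b_3=3,\qquad b_3c_2=1,\qquad 2c_2+c_3-c_4=0,\qquad c_2-b_3=0.
\]
The solution $(b_3,c_2,c_3,c_4)=(1,1,2,4)$ has invertible Jacobian, so it lifts
by Hensel's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gram} for $p=7$]
We verify the hypothesis of Lemma~\ref{hensel}. Take $x_1=1\in R_0$, so that
$D_2^{(0)}$ and $D_3^{(0)}$ vanish whatever the other vectors are. Put
\begin{gather*}
x_2=\zeta+\tau(0,0,b_2,b_3,b_4,b_5,0),\\
y_1=(0,1,0,1,0,1,1)+\tau(0,0,c_2,c_3,c_4,c_5,c_6),\qquad y_2=y_1x_2,
\end{gather*}
and let $e=b_3-b_4+b_5$. In place of $D_2^{(i)}$ we may use
$\Delta_i=G^{(i)}_{11}G^{(i)}_{22}-(G^{(i)}_{21})^2$, which differs from it by
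$G^{(i)}_{21}D_1$. Modulo $\tau$,
\begin{align*}
D_1/\tau&\equiv c_6+b_2-e,\\
\Delta_1/\tau&\equiv e-c_6,\\
\Delta_3/\tau&\equiv 2c_2+c_3-2c_6-2b_2+2b_4+e,\\
\Delta_5/\tau&\equiv c_3+2c_4+c_5-2c_6-2b_2+e,\\
\Delta_6/\tau&\equiv c_4-e,\\
\Delta_2/\tau^2&\equiv c_2e-(c_6+b_2-b_3)^2,\\
\Delta_4/\tau^2&\equiv c_4(c_2+e+2b_4-2b_3)-(c_6-c_3+b_2-e)^2.
\end{align*}
The five linear equations give $b_2=0$, $c_4=c_6=e$, $c_3=e-2c_2-2b_4$ and
$c_5=-c_3-e$. The two quadrics become
\[
c_2e-(e-b_3)^2,\qquad e(c_2+e+2b_4-2b_3)-(e-2c_2-2b_4)^2.
\]
They vanish at $(e,b_3,b_4,c_2)=(4,2,4,1)$, where their Jacobian with respect to
$(c_2,b_4)$ is $-64$. By Hensel's lemma there is an exact solution with
\begin{align*}
x_2&\equiv(0,1,0,0,0,0,0)+\tau(0,0,0,2,4,6,0),\\
y_1&\equiv(0,1,0,1,0,1,1)+\tau(0,0,1,-6,4,2,4),\\
y_2&\equiv(1,0,1,0,1,0,1)+\tau(8,8,6,11,2,8,10)\pmod{\tau^2}.
\end{align*}
By \eqref{trace}, six independent combinations of the $D_1^{(i)}$ express the
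condition $y_2=y_1x_2$. Hence, with $x_1$ held fixed, the seven functions
$D_1^{(i)}$ and the six functions $D_2^{(i)}$, $i\ne0$, have independent
differentials at this solution.

Write $D_3^{(i)}=\lambda_i(x_3)\mu_i(y_3)$, where
\[
\lambda_i(v)=\det(\pi_ix_1,\pi_ix_2,\pi_iv),\qquad
\mu_i(v)=\det(\pi_iy_1,\pi_iy_2,\pi_iv).
\]
Then $\lambda_0=0$. Up to nonzero scalars, the terms of lowest order in $\tau$ of
the other forms are as follows.
\[
\begin{array}{c|l|l}
i&\lambda_i&\mu_i\\\hline
0&&v_2+v_3-v_4-v_5\\
1&v_2-v_6&v_3-v_5\\
2&v_3+v_4-v_5-v_6&v_0-v_2\\
3&v_4-v_6&v_0+v_1-v_2-v_3\\
4&v_5-v_6&3v_0+2v_1-2v_3-3v_4\\
5&v_2-v_3&v_0+v_1-v_4-v_5\\
6&v_2-v_4&v_1-v_5
\end{array}
\]
The leading terms of $\lambda_2,\lambda_5,\lambda_6$ are independent, as are
those of $\mu_1,\mu_3,\mu_4$. So we can choose common zeros $x_3$ and $y_3$ of
these two triples with
\[
x_3\equiv(0,0,1,1,1,2,0),\qquad y_3\equiv(0,3,3,0,2,0,0)\pmod\tau.
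\]
The table shows that $\lambda_1,\lambda_3,\lambda_4$ are nonzero at $x_3$, and
that $\mu_0,\mu_2,\mu_5,\mu_6$ are nonzero at $y_3$. Thus the six functions
$D_3^{(i)}$, $i\ne0$, vanish and have independent differentials with respect to
$(x_3,y_3)$.

Finally, the differentials of $D_2^{(0)}$ and $D_3^{(0)}$ involve only
$v=\delta x_1$. Modulo $\tau$ they are nonzero multiples of $v_2-v_3+v_4-v_5$ and
$v_3-v_4$, which are independent. So all $21$ differentials are independent.
\end{proof}

\section{Cosets of Sylow Subgroups}

It remains to turn Gram matrices into group elements. We use the classical fact
that a pair of involutions can be analysed on invariant planes.

\begin{lemma}\label{coset}
Let $F$ be a field of characteristic not dividing $2p$, and suppose that
$x_1,\dots,x_d,y_1,\dots,y_d\in K$ are such that every $G^{(i)}$ has
characteristic polynomial $f$. If $n\ge3d$, then $\SL_n(F)$ has a subgroup $P$ of
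order $p$ and a coset of $P$ whose elements all have order $p$.
\end{lemma}

\begin{proof}
Let $V=K\oplus F^d\oplus F^{n-3d}$. Extend each $a_i$ to an involution of $V$
that is the identity on the last two summands. Then $P=\{a_0a_i:i\in\ZZ/p\}$ is
generated by multiplication by $\zeta$ on $K$, and is a subgroup of $\SL(V)$ of
order $p$.

Define $\mathsf x:F^d\to K$ by $\mathsf x(e)=\sum e_bx_b$, and
$\mathsf y:K\to F^d$ by $\mathsf y(v)=(\langle y_a,v\rangle)_a$. Define
$A:F^d\to V$ and $B:V\to F^d$ by
\[
Ae=(\mathsf xe,e,0),\qquad B(v,e,e')=\mathsf yv+(2-\mathsf y\mathsf x)e.
\]
Then $BA=2$, so $b=1-AB$ is an involution. Moreover $B(1-a_i)A=G^{(i)}$. Put
$g=ba_0$, so that $gP=\{ba_i:i\in\ZZ/p\}$.

Fix $i$ and $1\le m\le d$. Over an algebraic closure of $F$, let $e$ be an
eigenvector of $G^{(i)}$ with eigenvalue $\mu=2+\theta^m+\theta^{-m}$. Put $u=Ae$
and $u'=(1-a_i)u$. Then $Bu=2e$ and $Bu'=\mu e$. If $u'=cu$, then
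$c\in\{0,2\}$ because $a_i$ is an involution, and so $\mu=2c\in\{0,4\}$. This is
false, so $u$ and $u'$ are independent. We have $bu=-u$ and $bu'=u'-\mu u$,
whence
\[
ba_iu=(\mu-1)u-u',\qquad ba_iu'=\mu u-u'.
\]
On this plane $ba_i$ has trace $\mu-2$ and determinant $1$, so its eigenvalues
are $\theta^{\pm m}$.

Thus all $2d$ primitive $p$th roots of unity are eigenvalues of $ba_i$. On the
other hand, $1-ba_i=(1-b)+b(1-a_i)$ has rank at most $2d$. Hence $ba_i$ is
diagonalizable, with characteristic polynomial $\Phi_p(T)(T-1)^{n-2d}$. It
therefore has order $p$ and determinant $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take the solution given by Theorem~\ref{gram}. Since $E$ is algebraically closed
in the field containing it, its coordinates generate the coordinate ring of a
geometrically irreducible $E$-variety. Every point of this variety solves the
equations of Theorem~\ref{gram}, which have coefficients in $\ZZ[1/p]$. The
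reduction of the variety is geometrically irreducible at all but finitely many
primes of $E$. By Lang--Weil \cite{LW}, it has a rational point whenever the
residue field is large enough.

By (2), $q$ splits completely in $E$, so the primes above $q$ have residue field
$\FF_q$. For large $q$, Lemma~\ref{coset} therefore gives a subgroup $P$ of order
$p$ in $\SL_n(q)$ and a coset $gP$ whose elements all have order $p$.

By (1), $p$ divides $q^i-1$ only when $p-1$ divides $i$, and $p^2$ does not
divide $q^{p-1}-1$. Since $p-1\le n<2(p-1)$, the $p$-part of $|\SL_n(q)|$ is $p$.
So $P$ is a Sylow $p$-subgroup. The centre of $\SL_n(q)$ has order dividing
$q-1$, which is prime to $p$. Hence the image of $P$ in $\PSL_n(q)$ is a Sylow
$p$-subgroup, and every element in the image of $gP$ has order $p$. This coset is
nontrivial because it does not contain the identity.
\end{proof}

\begin{thebibliography}{GG}

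\bibitem[C]{C} M. Conder, \emph{Answer to a 1962 question by Zappa on cosets of
Sylow subgroups}, Adv. Math. \textbf{313} (2017), 167--175.

\bibitem[GG]{GG} D. Goldstein and R. Guralnick, \emph{Cosets of Sylow
$p$-subgroups and a question of Richard Taylor}, J. Algebra \textbf{398} (2014),
569--573; arXiv:1208.5283.

\bibitem[KM]{KM} R. Kundu and S. C. Mishra, \emph{Counterexamples to a conjecture
of M. Pellegrini and P. Shumyatsky}, arXiv:2203.02705.

\bibitem[LW]{LW} S. Lang and A. Weil, \emph{Number of points of varieties in
finite fields}, Amer. J. Math. \textbf{76} (1954), 819--827.

\bibitem[SL]{SL} P. Stevenhagen and H. W. Lenstra, Jr., \emph{Chebotar\"ev and
his density theorem}, Math. Intelligencer \textbf{18} (1996), no.~2, 26--37.

\bibitem[T]{T} J. G. Thompson, \emph{On a question of L. J. Paige}, Math. Z.
\textbf{99} (1967), 26--27.

\bibitem[ZS]{ZS} R. Zhang and R. Shen, \emph{On Zappa's question in the case of
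alternating groups}, arXiv:2603.09369.

\end{thebibliography}

\end{document}
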